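\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{An optimal remainder for the ground state energy of a Schr\"odinger operator on a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed curve $\Gamma$ of length $2\pi$ in $\R^n$ with curvature $\kappa$, let $\lambda_\Gamma$ be the lowest eigenvalue of $-\partial_s^2+\kappa^2$. Linde's bound $\lambda_\Gamma>0.81$ was recently superseded by Suragan's proof of the Ovals Conjecture, $\lambda_\Gamma\ge1$. We strengthen this to $\lambda_\Gamma\ge 1+K_n d^2/\log^3(2+1/d)$, where $d$ is the distance from $\Gamma$ to the family of ovals. The remainder has optimal order, including the power of the logarithm. We also extend the ovals inequality to a sharp Faber--Krahn inequality with an arbitrary additional potential.
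\end{abstract}

%==========================================
\section{Introduction}
%==========================================

Take a closed curve $\Gamma$ in $\R^n$, $n\ge2$, with an arc length parametrization $\gamma\in W^{2,2}(\Omega;\R^n)$, where $\Omega=\R/2\pi\mathbb Z$. Write $T=\gamma'$ for its unit tangent and $\kappa=|T'|$ for its curvature. This article is about the lowest eigenvalue $\lambda_\Gamma$ of
\[
H_\Gamma=-\partial_s^2+\kappa^2(s)\quad\text{in } L^2(\Omega).
\]

Benguria and Loss \cite{BL} related this operator to the one-dimensional Lieb--Thirring problem, proved $\lambda_\Gamma\ge\frac12$, and conjectured $\lambda_\Gamma\ge1$. The value one is attained on the family $\cF$ of \emph{ovals}. These are the curves with tangent $E/|E|$, where
\begin{equation}\label{eq:ellipse}
E(s)=v_1\cos s+v_2\sin s,\qquad v_1,v_2\in\R^n\text{ linearly independent}.
\end{equation}
The family is not compact, because thin ovals collapse to a doubly covered segment.

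Burchard and Thomas \cite{BT} proved that the ovals are local minimizers. They also studied expansions about the collapsed curves, and found that the second variation degenerates at the rate $\beta^2\log(1/\beta)$ as the axis ratio $\beta$ of $E$ tends to zero. Denzler \cite{D} proved that minimizers exist and are planar and convex. Linde raised the global bound to about $0.6085$ \cite{L1} and then to $0.81$ \cite{L2}. Suragan obtained $0.9618$ \cite{S1} and, in November 2026, proved the conjecture with equality exactly on $\cF$ \cite{S2}. That paper also contains a compactness theorem for almost minimizers, which gives no rate.

The constant one can therefore not be raised. Here the bound is improved by a term that is positive for every curve outside $\cF$, and the best possible order of such a term is determined.

%==========================================
\section{Result statement}
%==========================================

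Measure the distance from $\Gamma$ to the ovals by
\[
d(\Gamma):=\inf_{\gamma_0\in\cF}\int_\Omega|\gamma'-\gamma_0'|\ds
\qquad\text{or}\qquad
d_\infty(\Gamma):=\inf_{\gamma_0\in\cF}\ \max_\Omega|\gamma-\gamma_0| .
\]
The infima run over all arc length parametrizations of ovals in all positions. Thus $d_\infty\le d\le4\pi$, and $d_\infty$ dominates the Hausdorff distance to $\cF$. Define the increasing function
\[
\omega(d):=\frac{d^2}{\log^3(2+1/d)},\qquad \omega(0):=0.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $K_n>0$ such that every closed $W^{2,2}$ curve $\Gamma$ of length $2\pi$ in $\R^n$ satisfies
\begin{equation}\label{eq:main}
\lambda_\Gamma\ \ge\ 1+K_n\,\omega\big(d(\Gamma)\big).
\end{equation}
\end{theorem}

The curve need not be planar, convex or simple, and it may be arbitrarily close to collapse. One might expect the remainder $d^2$, but the logarithms are needed, even for convex curves and for the weaker distance $d_\infty$.

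\begin{theorem}\label{thm:sharp}
There are a constant $C$ and smooth, strictly convex plane curves $\Gamma_\beta\notin\cF$ of length $2\pi$, with $d(\Gamma_\beta)\to0$ as $\beta\to0$, such that
\[
\lambda_{\Gamma_\beta}\le 1+C\,\omega\big(d_\infty(\Gamma_\beta)\big)\le 1+C\,\omega\big(d(\Gamma_\beta)\big).
\]
\end{theorem}

The ovals inequality can be strengthened in a second, independent direction. For a real function $V$ on $\Omega$, let $V^\star$ be its symmetric decreasing rearrangement on $(-\pi,\pi)$.

\begin{theorem}\label{thm:FK}
Let $\Gamma$ be as in Theorem \ref{thm:main} and let $V\in L^1(\Omega)$ be real. Denote by $\mu(V)$ the lowest Dirichlet eigenvalue of $-\partial_s^2-V^\star$ on $(-\frac\pi2,\frac\pi2)$. Then
\begin{equation}\label{eq:FK}
\inf\operatorname{spec}(H_\Gamma-V)\ \ge\ \mu(V).
\end{equation}
If $V=V^\star$, the infimum of the left side over all $\Gamma$ equals $\mu(V)$.
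\end{theorem}

The case $V=0$ is the ovals inequality. For another example, let $2<q<\infty$ and let $S_q$ be the best constant in $\|\psi'\|_2^2\ge S_q\|\psi\|_q^2$ on $H^1_0(0,\pi)$. For $V=S_q(|\psi|/\|\psi\|_q)^{q-2}$, H\"older's inequality gives $\mu(V)\ge0$. Hence on every loop
\[
\int_\Omega(\psi'^2+\kappa^2\psi^2)\ds\ge S_q\|\psi\|_q^2\qquad\text{for all }\psi\in H^1(\Omega).
\]

Theorems \ref{thm:main} and \ref{thm:FK} use the results of \cite{S2} as an input and do not reprove them. The constant $K_n$ comes from a compactness argument and is not explicit.

Section \ref{sec:prelim} states the quoted results and proves the identity on which our estimates rest. Sections \ref{sec:main}, \ref{sec:sharp} and \ref{sec:FK} prove the three theorems. The longest step towards Theorem \ref{thm:main}, Lemma \ref{lem:C}, is postponed to Section \ref{sec:C}.

%==========================================
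\section{Preliminaries}\label{sec:prelim}
%==========================================

\subsection{Notation and closure condition}

Integrals without limits are taken over $\Omega$, and $\mathrm ds$ is usually omitted. Throughout,
\[
c:=\cos s,\qquad c_\pm:=\max(\pm c,0),\qquad \sigma:=\operatorname{sgn}c .
\]
We use the vector formulation of \cite{BL,BT}. An \emph{orbit} is a nowhere vanishing $X\in H^1(\Omega;\R^n)$ such that, with $r=|X|$ and $T=X/r$,
\begin{equation}\label{eq:closure}
\int T=0 .
\end{equation}
Then $T$ is the tangent of a closed curve $\Gamma$, and we write $d(X)=d(\Gamma)$. Set
\[
Q(X):=\int\big(|X'|^2-|X|^2\big).
\]
Since $|X'|^2=r'^2+\kappa^2r^2$, one has $Q(X)\ge(\lambda_\Gamma-1)\|X\|_2^2$, with equality when $r$ is the positive ground state of $H_\Gamma$. Adding a field of the form (\ref{eq:ellipse}) to $X$ does not change $Q(X)$.

To estimate $d$ we use
\begin{equation}\label{eq:dist}
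d(X)\le\int\Big|T-\frac{E}{|E|}\Big|
\qquad\text{and}\qquad
\Big|\frac X{|X|}-\frac Y{|Y|}\Big|\le\frac{2|X-Y|}{|Y|}.
\end{equation}
By dominated convergence, the first inequality also holds when $v_1,v_2$ are linearly dependent and not both zero.

\subsection{Known results}

\begin{theorem}[Suragan {\cite[Theorems 1.1, 5.1 and Corollary 5.2]{S2}}]\label{thm:S}
One has $\lambda_\Gamma\ge1$ for every closed $W^{2,2}$ curve of length $2\pi$. For fixed $n$, every sequence of orbits with $\|X\|_2=1$ and $Q(X)\to0$ has a subsequence converging in $H^1$. The limit is either of the form (\ref{eq:ellipse}) or, after a shift of $s$, of the form
\begin{equation}\label{eq:collapsed}
(a\,c_+-b\,c_-)\,e_\infty,\qquad |e_\infty|=1,\quad a\ge b\ge0,\quad a>0 .
\end{equation}
\end{theorem}

In \cite{S2} the second statement is phrased as convergence to zero of the $H^1$ distance from the set of normalized fields of these two forms. That set is compact.

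\begin{theorem}[Burchard and Thomas {\cite[Proposition 2.1]{BT}}]\label{thm:BT}
Let $E$ be as in (\ref{eq:ellipse}). Suppose that $0\ne Z\in H^1(\Omega;\R^n)$ is orthogonal to $\cos s$ and $\sin s$ and satisfies
\begin{equation}\label{eq:linear}
\int\Big(\frac Z{|E|}-\frac{(E\cdot Z)E}{|E|^3}\Big)=0 .
\end{equation}
Then $Q(Z)>0$.
\end{theorem}

This is stated in \cite{BT} for $n=3$. It holds for all $n$, because $Q$ and (\ref{eq:linear}) split into the part in the plane of $E$ and the individual normal components.

\subsection{$x$/$y$ coordinates near a collapsed curve}\label{sec:xy}

Fix a unit vector $e$ and real numbers $A,B$. Split an orbit according to $\R^n=\R e\oplus e^\perp$:
\[
X=(x,y),\qquad T=(\chi,t),\qquad j:=1-\sigma\chi\ge0 .
\]
Note that $|t|^2=j(2-j)$. Define
\[
u:=x-Ac-B|c|,\qquad \xi=(f,g):=X'+(Ae+BT)\sin s ,
\]
so that
\begin{equation}\label{eq:ode}
u'=f+B\sigma j\sin s,\qquad y'=g-Bt\sin s .
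\end{equation}
The pair $(u,y)$ is the deviation of $X$ from the collapsed field $(Ac+B|c|)e$. The derivative of that field is $-(Ae+B\sigma e)\sin s$. In $\xi$ we have replaced $\sigma e$ by the actual tangent $T$. With this choice the leading contributions of the two tips $s=\pm\frac\pi2$ cancel exactly.

\begin{lemma}[Collapse identity]\label{lem:identity}
Every orbit satisfies
\begin{equation}\label{eq:identity}
Q(X)=\int(f^2-u^2)+\int(|g|^2-|y|^2)+2B\int c\,(r-A|c|)\,j .
\end{equation}
\end{lemma}

\begin{proof}
Use $T\cdot X'=r'$, an integration by parts, and $\int\chi\sin^2s=-\int\chi c^2$, which follows from (\ref{eq:closure}). This gives
\begin{align*}
\int|\xi|^2&=\int|X'|^2-2\int c\,(Ax+Br)+\pi(A^2+B^2)-2AB\int c^2\chi,\\
\int(u^2+|y|^2)&=\int|X|^2-2\int x\,(Ac+B|c|)+\pi(A^2+B^2).
\end{align*}
Subtract, and insert $cr-|c|x=crj$ and $\int c^2\chi=-\int c|c|j$.
\end{proof}

For the second integral in (\ref{eq:identity}) we use the classical Riccati substitution. If $G=w'+B\tau\sin s$ for vector functions $w,\tau$, and $k$ is a scalar function, then
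\begin{equation}\label{eq:riccati}
|G|^2=|G-kw|^2+(k|w|^2)'-(k'+k^2)|w|^2+2Bk\sin s\;w\cdot\tau .
\end{equation}
The function $k$ may have a simple pole at a zero of $w\in H^1$. In that case $kw\in L^2$ by Hardy's inequality, and $k|w|^2$ tends to zero at the pole.

\subsection{Short-hand notation}

We work with sequences of orbits and suppress the index. The symbols $o$, $O$ and $\lesssim$ refer to the sequence, and inequalities are asserted for all sufficiently large indices. Implied constants, and positive constants called $C$, may depend on the limit of the sequence but not on the index.

%==========================================
\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
%==========================================

\subsection{Overview and main ideas}

As in the method of Bianchi and Egnell \cite{BE}, compactness reduces the problem to estimates near the possible limits in Theorem \ref{thm:S}. Near an ellipse the second variation suffices. Near a collapsed field the closure condition is not differentiable, and Lemma \ref{lem:identity} takes the place of a Taylor expansion.

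If the amplitudes $a,b$ of the two sides differ, then $B$ stays positive, and the second equation in (\ref{eq:ode}) damps $y$ strongly at the tips. This decouples the two sides and gives a quadratic bound. If $a=b$, the damping is weak and the two sides interact through the tips. The logarithms arise only in this last case.

\subsection{Three local estimates}

\begin{lemma}\label{lem:A}
If a sequence of orbits converges in $H^1$ to a field $E_\infty$ of the form (\ref{eq:ellipse}), then $Q(X)\gtrsim d(X)^2$.
\end{lemma}

\begin{proof}
Let $E$ be the first harmonic of $X$ and put $Z=X-E$. Then $E\to E_\infty$, $Z\to0$ in $H^1$, and $Q(X)=Q(Z)$. By (\ref{eq:dist}), $d(X)\lesssim\|Z\|_{H^1}$.

Suppose that $Z\neq0$ and $Q(Z)\le o(\|Z\|_{H^1}^2)$ along a subsequence. We may assume that $Z/\|Z\|_{H^1}$ converges weakly in $H^1$ and uniformly to some $Z_\infty$. Then $\|Z_\infty\|_2^2\ge\frac12$ and $Q(Z_\infty)\le0$. Both $X$ and $E$ satisfy (\ref{eq:closure}), so the left side of (\ref{eq:linear}) is $O(\|Z\|_\infty^2)$. Hence $E_\infty$ and $Z_\infty$ satisfy (\ref{eq:linear}), contradicting Theorem \ref{thm:BT}.
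\end{proof}

\begin{lemma}\label{lem:B}
If a sequence of orbits converges in $H^1$ to a field (\ref{eq:collapsed}) with $a>b\ge0$, then $Q(X)\gtrsim d(X)^2$.
\end{lemma}

\begin{proof}
\emph{Normalization.} On $(-\frac\pi2,\frac\pi2)$ we have $T\to e_\infty$ locally uniformly. By (\ref{eq:closure}) it follows that $T\to\sigma e_\infty$ in $L^2(\Omega)$, even if $b=0$. The continuous function $s_0\mapsto T(s_0)\cdot\int_{s_0}^{s_0+\pi}T$ therefore converges to $-2s_0$ near the origin, and so it has a zero tending to $0$. Shift this zero to the origin. Use Section \ref{sec:xy} with
\[
e=T(0),\qquad A+B=r(0),\qquad A-B=r(\pi).
\]
Then $y(0)=0$, $\int_0^\pi\chi=\int_{-\pi}^0\chi=0$, and $B\to\frac{a-b}2>0$. Put
\[
\eta^2:=\int\big(|\xi|^2+c^2j\big).
\]
We have $\eta\to0$, and $\eta>0$ because $T$ is continuous. The setting is symmetric under $s\mapsto-s$, so it is enough to argue on $[0,\pi]$.

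\emph{Step 1: the transversal component.} By (\ref{eq:ode}),
\[
|y|'\le|g|-B|t|\sin s,\qquad
y(s)=\int_0^s\exp\Big(-B\int_{s'}^s\frac{\sin}{r}\Big)\,g(s')\,\mathrm ds' .
\]
The inequality,.together with $\int c^2|t|^2\le2\eta^2$, gives
\begin{equation}\label{eq:B1}
\|y\|_\infty+\int|t|=O(\eta).
\end{equation}
Let $h\to0$ be any positive sequence. For fixed $s'<\frac\pi2$, Fatou's lemma gives $\int_{s'}^{\pi/2-h}\sin/r\to\infty$. The Cauchy--Schwarz inequality and dominated convergence now give the first of the estimates
\begin{equation}\label{eq:B2}
\sup_{|s-\pi/2|\le h}|y|=o(\eta),\qquad \int_{|s-\pi/2|\le h}|t|=o(\eta).
\end{equation}
The second follows by integrating the inequality for $|y|'$. Take $h=\eta^{1/4}$. Where $|s-\frac\pi2|>h$, the integral of $|t|^2$ is $O(\eta^2/h^2)$. Hence $\int|t|^2=o(\eta)$.

\emph{Step 2: the position of the tips.} Let $s_1$ be the first zero of $x$ in $(0,\pi)$. The convergence of $T$ implies $s_1\to\frac\pi2$, so $r(s_1)=|y(s_1)|=o(\eta)$ by (\ref{eq:B2}). We have
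\[
(r+x)'=-(A+B)(1+\chi)\sin s+(e+T)\cdot\xi,\qquad |e+T|^2=2(1+\chi).
\]
On $[s_1,\frac{3\pi}4]$ this gives $(r+x)'\le-C^{-1}(1+\chi)+C|\xi|^2$. On $[\frac{3\pi}4,\pi]$ the integral of $1+\chi$ is at most $2\eta^2$. Since $r+x\ge0$, integration yields
\[
(r+x)(\pi)+\int_{s_1}^\pi(1+\chi)=o(\eta).
\]
On $[0,s_1]$ we have $1-\chi\le|t|^2$. The condition $\int_0^\pi\chi=0$ now forces $s_1=\frac\pi2+o(\eta)$, and therefore $\int j=o(\eta)$. With (\ref{eq:dist}) and (\ref{eq:B1}),
\[
d(X)\le\int|T-\sigma e|\le\int(j+|t|)=O(\eta).
\]
It remains to show that $Q(X)\gtrsim\eta^2$.

\emph{Step 3: the longitudinal component.} We have $u(0)=0$, $u(\pi)=(r+x)(\pi)=o(\eta)$ and $u(s_1)=o(\eta)$. By (\ref{eq:ode}), also $u(\frac\pi2)=o(\eta)$ and $\|u\|_\infty=O(\eta)$. On each quarter of $\Omega$, the function $u$ thus differs uniformly by $o(\eta)$ from a function in $H_0^1$ whose derivative is $f$ minus its mean. The Dirichlet inequality on intervals of length $\frac\pi2$ gives $\|u\|_2\le\frac12\|f\|_2+o(\eta)$.

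The collapsed field $(Ac+B|c|)e$ has modulus $A|c|+Bc$, so $r-A|c|=Bc+O(\eta)$ uniformly. Lemma \ref{lem:identity} now yields
\begin{equation}\label{eq:B3}
Q(X)\ge\tfrac34\|f\|_2^2+\|g\|_2^2+2B^2\int c^2j-\|y\|_2^2-o(\eta^2).
\end{equation}

\emph{Step 4: coercivity.} Fix $\theta\in[\frac12,1)$. Apply (\ref{eq:riccati}) to $w=y$ and $\tau=t$, with $k=\cot s$ on $(0,\frac\pi2)$ and $k=\theta\tan(\theta(\pi-s))$ on $(\frac\pi2,\pi)$. The only nonzero boundary term is a fixed multiple of $|y(\frac\pi2)|^2=o(\eta^2)$. On both intervals $-(k'+k^2)\ge\theta^2$ and $k\sin s\ge\frac14|c|\sin^2s$. Moreover $y\cdot t=|y|^2/r\gtrsim|y|^2$. Thus
\[
\|g\|_2^2\ge\theta^2\|y\|_2^2+C^{-1}\int|c|\sin^2s\,|y|^2-o(\eta^2),
\]
with $C$ independent of $\theta$.

Suppose that $Q(X)\le o(\eta^2)$ along a subsequence. Then (\ref{eq:B1}) and (\ref{eq:B3}) give
\[
\limsup\ \eta^{-2}\int|c|\sin^2s\,|y|^2\le C(1-\theta^2)
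\]
for every $\theta$, so this upper limit is zero. As $y/\eta$ is uniformly bounded, $\|y\|_2=o(\eta)$. But then (\ref{eq:B3}) gives $Q(X)\gtrsim\eta^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:C}
If a sequence of orbits converges in $H^1$ to a field (\ref{eq:collapsed}) with $a=b$, then $Q(X)\gtrsim\omega(d(X))$.
\end{lemma}

The proof of this lemma occupies Section \ref{sec:C}.

\subsection{Putting the estimates together}

Suppose that (\ref{eq:main}) fails for some $n$ and every $K_n>0$. Since $\lambda_\Gamma\ge1$, there is then a sequence of curves with $d(\Gamma)>0$ and $\lambda_\Gamma-1=o(\omega(d(\Gamma)))$. Multiplying their tangents by their normalized positive ground states gives orbits with
\[
\|X\|_2=1,\qquad Q(X)=o\big(\omega(d(X))\big).
\]
In particular $Q(X)\to0$. By Theorem \ref{thm:S}, one of Lemmas \ref{lem:A}, \ref{lem:B} and \ref{lem:C} applies to a subsequence. Since $\omega(d)\le d^2/\log^32$, each of them gives $Q(X)\gtrsim\omega(d(X))$. This contradiction proves Theorem \ref{thm:main}. \qed

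%==========================================
\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
%==========================================

\subsection{Overview and main ideas}

We perturb a thin oval in an explicit direction whose second variation has the size $\beta^2\log(1/\beta)$ found in \cite{BT}. The point is that this direction displaces the curve by as much as $\beta\log^2(1/\beta)$. All estimates in this section refer to $\beta\to0$.

\subsection{Constructing the curves}

Put $q=\sqrt{1-\beta^2}$ and
\[
E=(c,\beta\sin s),\qquad \Phi=|E|=\sqrt{\beta^2+q^2c^2},\qquad \Lambda=\operatorname{arsinh}(qc/\beta).
\]
Then
\[
\Phi''+\Phi=\beta^2\Phi^{-3},\qquad (\Phi^{-1})'=q^2c\,\Phi^{-3}\sin s,\qquad \Lambda'=-q\,\Phi^{-1}\sin s .
\]
For $|m|\le1$ define
\[
X=E+\eps W,\qquad W=(\Phi+m,\ \beta\Lambda\sin s),\qquad \eps=\beta^5 .
\]
The field $W$ is $\pi$-periodic and bounded in $C^1$. Hence $X$ winds once around the origin, and $\det(X,X')=\beta+O(\eps)>0$. Taylor's formula gives
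\begin{equation}\label{eq:taylor}
T=\frac X{|X|}=\frac E\Phi+\eps\beta\sin s\,\frac{c\Lambda-\Phi-m}{\Phi^3}\,(-\beta\sin s,\ c)+O(\eps\beta^3).
\end{equation}
The second component of $T$ is odd and has integral zero. For the first component, note that $\beta^2\int\Phi^{-3}\sin^2s\gtrsim1$. An integration by parts gives
\[
\int\frac{\Phi-c\Lambda}{\Phi^3}\sin^2s=\Big(1-\frac1q\Big)\int\frac{\sin^2s}{\Phi^2}+\frac1{q^2}\int\frac{c\Lambda}\Phi=O\Big(\log\frac1\beta\Big).
\]
By the intermediate value theorem, (\ref{eq:closure}) holds for some $m=O(\beta^2\log\frac1\beta)$. For this $m$, the field $T$ is the tangent of a smooth, strictly convex, closed curve $\Gamma_\beta$. By (\ref{eq:dist}), $d(\Gamma_\beta)\lesssim\eps/\beta\to0$.

\subsection{Estimating energy and distance}

One has $Q(\Phi)=-\beta^2\int\Phi^{-2}$ and
\[
Q(\beta\Lambda\sin s)=\beta^2\int\Lambda'^2\sin^2s\le\beta^2\int\Phi^{-2}.
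\]
Thus $Q(W)\le-2m\int\Phi\le4\pi|m|$. Since $Q(X)=\eps^2Q(W)$,
\[
\lambda_{\Gamma_\beta}-1\lesssim\beta^{12}\log\frac1\beta .
\]

For every oval, $\gamma_0(s)+\gamma_0(s+\pi)$ is constant. Comparing $s=0$ with $s=\frac\pi2$ and using the second component of (\ref{eq:taylor}), we get
\begin{align*}
4\,d_\infty(\Gamma_\beta)&\ge\Big|\int_0^{\pi/2}\big(T(s)+T(s+\pi)\big)\ds\Big|\\
&\ge2\eps\beta\int_0^1\frac{c\,(c\Lambda-\Phi-m)}{\Phi^3}\,\mathrm dc-O(\eps\beta^3).
\end{align*}
The term containing $\Lambda$ is nonnegative, and its integral over $c\ge\sqrt\beta$ is $\gtrsim\log^2\frac1\beta$. The other two terms have integral $O(\log\frac1\beta)$. Hence $d_\infty(\Gamma_\beta)\gtrsim\beta^6\log^2\frac1\beta$, and so $\omega(d_\infty(\Gamma_\beta))\gtrsim\beta^{12}\log\frac1\beta$. This proves Theorem \ref{thm:sharp}. \qed

%==========================================
\section{Proof of Theorem \ref{thm:FK}}\label{sec:FK}
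%==========================================

\subsection{Overview and main ideas}

The curvature cannot be rearranged without destroying the closure condition. We therefore remove it first, by applying $\lambda_\Gamma\ge1$ to a contraction of the test function that is adapted to $V$. What remains can be rearranged. We use the Hardy--Littlewood and P\'olya--Szeg\H o inequalities on the circle, and the fact that $V\mapsto V^\star$ is a contraction in $L^1$ \cite{Ba}.

Both sides of (\ref{eq:FK}) are continuous in $V\in L^1$, and they change by the same amount when a constant is added to $V$. So we may assume that $V$ is continuous and $\mu(V)=0$. Write $W=V^\star$.

\subsection{The Dirichlet ground state}

Let $\varphi$ be the positive even solution of $-\varphi''=W\varphi$ on $(-\frac\pi2,\frac\pi2)$ with $\varphi(\frac\pi2)=0$ and $\varphi'(\frac\pi2)=-1$. Put $P=-\varphi'$. We claim that $W(0)\ge1\ge W(\frac\pi2)$ and
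\begin{equation}\label{eq:P}
P\ge\sin s,\qquad P^2\ge W\sin^2s\qquad\text{on }[0,\tfrac\pi2].
\end{equation}
The Wronskian $Pc-\varphi\sin s$ vanishes at $0$ and $\frac\pi2$, and its derivative is $(W-1)\varphi c$. As $W$ is nonincreasing, it follows that $W(0)\ge1\ge W(\frac\pi2)$ and that the Wronskian is nonnegative. Hence $\varphi/c$ decreases to its limit $1$ at $\frac\pi2$. This gives $\varphi\ge c$ and $P\ge\varphi\tan s\ge\sin s$.

If $W(s)=k^2$ with $k>1$, then $(P/\varphi)'\ge k^2+(P/\varphi)^2$ on $[0,s]$. Hence $ks<\frac\pi2$ and $P\ge k\varphi\tan(ks)\ge k\sin s$. This proves (\ref{eq:P}).

\subsection{Removing the curvature}

It suffices to show that the quadratic form of $H_\Gamma-V$ is nonnegative on positive, nonconstant trigonometric polynomials $\psi$. For such $\psi$, the function $p=\psi^\star$ is Lipschitz and strictly decreasing on $[0,\pi]$. Define $G$ on $[0,\max\psi]$ by $G(z)=z$ for $z\le p(\frac\pi2)$ and
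\[
G'(p(s))=\frac{\sin s}{P(s)}\qquad\text{for }0<s\le\tfrac\pi2 .
\]
Then $0\le G'\le1$, so $0\le G(\psi)\le\psi$. Theorem \ref{thm:S} gives
\[
\int\kappa^2\psi^2\ge\int\kappa^2G(\psi)^2\ge\int\big(G(\psi)^2-G'(\psi)^2\psi'^2\big).
\]
Apply the P\'olya--Szeg\H o inequality to $K(\psi)$, where $K'=\sqrt{1-G'^2}$, and the Hardy--Littlewood inequality to $V\psi^2$. With $v=G(p)$ this yields
\begin{equation}\label{eq:rearr}
\int\big(\psi'^2+(\kappa^2-V)\psi^2\big)\ge2\int_0^\pi\big[(p'^2-Wp^2)-(v'^2-v^2)\big].
\end{equation}
On $[\frac\pi2,\pi]$ the integrand is $(1-W)p^2\ge0$.

On $[0,\frac\pi2]$ define $\phi=P^{-1}\int_0^sWp$ as long as $W>0$, and continue $\phi$ as a constant afterwards. With $D=p-\varphi\phi$ we then have $P\phi'=W_+D$. Near $0$, the value $\phi(s)$ is a weighted mean of $p/\varphi$ over $[0,s]$. So $D=O(s)$, and $\phi$ is Lipschitz. Put $\tilde D=v-c\phi$. Integration by parts gives
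\begin{align*}
\int_0^{\pi/2}(p'^2-Wp^2)&=\int_0^{\pi/2}\big[(p'+P\phi)^2-WD^2+2P\phi'D\big]-2(\phi p)(\tfrac\pi2),\\
\int_0^{\pi/2}(v'^2-v^2)&=\int_0^{\pi/2}\big[(v'+\phi\sin s)^2-\tilde D^2+2\phi'\tilde D\sin s\big]-2(\phi v)(\tfrac\pi2).
\end{align*}
The boundary terms agree. Since $v'+\phi\sin s=(p'+P\phi)\sin s/P$, the first square dominates the second. Also $-\tilde D^2+2\phi'\tilde D\sin s\le\phi'^2\sin^2s$. The first line minus the second is therefore at least
\[
\int_0^{\pi/2}\Big(2W_+-W-\frac{W_+^2\sin^2s}{P^2}\Big)D^2 ,
\]
which is nonnegative by (\ref{eq:P}). So the right side of (\ref{eq:rearr}) is nonnegative, and (\ref{eq:FK}) follows.

Finally, let $V=V^\star\in L^1$. Any smooth function compactly supported in $(-\frac\pi2,\frac\pi2)$ is supported on a straight side of a sufficiently thin stadium curve of length $2\pi$. Using such test functions shows that the infimum over $\Gamma$ is at most $\mu(V)$. \qed

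%==========================================
\section{Proof of Lemma \ref{lem:C}}\label{sec:C}
%==========================================

\subsection{Overview and main ideas}

Two deformations of a thin ellipse cost very little energy. One makes the amplitudes of the two sides unequal and is measured by $\eps$. The other tilts one side against the other and is measured by $\alpha$. The cost of each will be written as an integral $\int_0^\pi\ell\cdot\tau$, where $\ell$ is a slowly varying amplitude of $y$. These integrals gain a large factor $M$ from the passage through the tips, and this factor dominates all errors. The errors must vanish on every ellipse, however thin, and the definitions are arranged to ensure this.

\subsection{Notation and preliminaries}

The function $s_0\mapsto T(s_0)\cdot\int X(s)\sin(s-s_0)\ds$ converges to $-\pi a\sin s_0$ near the origin, so it has a zero tending to $0$. Shift this zero to the origin and take $e=T(0)$. Multiply $X$ by a factor tending to $1/a$ so that $\int xc=\pi$. Use Section \ref{sec:xy} with
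\[
A=1,\qquad B=\eps:=\frac14\int x .
\]
The number $\eps$ may have either sign. We now have $y(0)=0$, and $u$ is orthogonal to $1$, $\cos s$ and $\sin s$. Put $x_0=c+\eps|c|$ and
\[
U=\|u\|_\infty,\qquad N=\|y\|_\infty,\qquad \rho=U+N,\qquad \Delta=\min_{z\in e^\perp}\|y-z\sin s\|_\infty .
\]
These four numbers and $\eps$ tend to zero, and $N>0$ since $X$ has no zeros. Also $\Delta\le N$. Let $z$ be a minimizer, so that $N-\Delta\le|z|\le2N$. With $1/0=\infty$, set
\[
M:=\min\Big(\frac1{|\eps|},\ \log\frac1N\Big)\to\infty .
\]
Where $|c|\ge4U$, both $\sigma x$ and $\sigma x_0$ are at least $|c|/2$, so that $j\le|t|^2\le4N^2/c^2$. It follows that
\begin{equation}\label{eq:C0}
|c|\,|t|\lesssim\rho\ \text{ on }\Omega,\qquad \int j\lesssim\rho .
\end{equation}

Let $\alpha=y(\pi)$, so $|\alpha|\le\Delta$. Remove the tilt by setting
\[
\tilde y=y-\alpha c_-,\qquad \tilde t=t-\alpha\mathbf 1_{\{c<0\}} .
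\]
For $s\in[0,\pi]$ and $i\in\{+,-,0\}$ define
\begin{gather*}
w_\pm(s)=\tilde y(\pm s),\qquad \tau_\pm(s)=\tilde t(\pm s),\qquad w_0=w_++w_-,\qquad \tau_0=\tau_++\tau_-,\\
g_i=w_i'+\eps\tau_i\sin s,\qquad \ell_i(s)=w_i(\tfrac\pi2)-\eps\int_{\pi/2}^s\tau_i,\qquad L_i=\|\ell_i\|_\infty .
\end{gather*}
The $w_i$ vanish at $0$ and $\pi$. The closure condition gives
\begin{equation}\label{eq:alpha}
\int_0^\pi\tau_0=-\pi\alpha .
\end{equation}

Let $k_1=(s-c\sin s)/\sin^2s$ on $(0,\frac\pi2]$, extended by $k_1(\pi-s)=k_1(s)$. This function is Lipschitz, with $k_1(\frac\pi2)=\frac\pi2$ and $k_1'+2k_1\cot s=2\sigma$. Hence $k:=\cot s+\eps k_1$ satisfies
\begin{equation}\label{eq:k}
k'+k^2=-1+2\eps\sigma+\eps^2k_1^2 .
\end{equation}
Put
\[
R:=|\eps|N+\Big(\sum_\pm\int_0^\pi|g_\pm-kw_\pm|^2\Big)^{1/2}.
\]
The function $w_i/\sin s-\ell_i$ vanishes at $\frac\pi2$, and its derivative is
\[
(g_i-kw_i+\eps k_1w_i)/\sin s .
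\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:w}
|w_i-\ell_i\sin s|\lesssim R\sqrt{|c|}\qquad\text{on }[0,\pi].
\end{equation}

Finally, define
\begin{align*}
\cD&:=U^2+\frac{\Delta^2}M+\eps^2MN^2,\\
\cP&:=U^2+R^2+ML_0^2+\eps^2M(L_+^2+L_-^2),\qquad \cS:=\cD+\cP .
\end{align*}
Our goal is $Q(X)\gtrsim\cS$. Since $|\eps|\le1/M\to0$, we have
\begin{equation}\label{eq:negl}
\eps^2\rho^2=o(\cS),\qquad |\eps|\,\rho\,(U+\Delta)=O(\cS).
\end{equation}

\subsection{Passing through the tips}

\begin{lemma}\label{lem:tips}
There is a sequence $\Pi\ge R$ with $\Pi^2/M=o(\cS)$ such that, for $i\in\{+,-,0\}$,
\begin{gather}
\int_0^\pi\ell_i\cdot\tau_i\ge C^{-1}ML_i^2-o(\cS),\label{eq:T1}\\
\sup_{0\le s\le\pi}\Big|\int_0^s\tau_i\Big|\lesssim ML_i+\Pi,\qquad \int_0^\pi c^2|\tau_i|\lesssim L_i+\Pi .\label{eq:T2}
\end{gather}
\end{lemma}

\begin{proof}
Write $t=\Theta(x,y)$ with $\Theta(x,y)=y/\sqrt{x^2+|y|^2}$. Call an orbit \emph{round} if $\Delta\le N/10$. For a round orbit and $|c|\le\frac12$, every point within distance $\Delta$ of $z\sin s$ has modulus at least $N/2$.

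\emph{Step 1: replacing $x$ by $x_0$.} We claim that
\begin{equation}\label{eq:replace}
\int|\Theta(x,y)-\Theta(x_0,y)|\lesssim U+\sqrt{U\Delta}.
\end{equation}
The set $|c|<4U$ contributes $O(U)$. Elsewhere use $|\partial_x\Theta|\le|y|/(x^2+|y|^2)$ on the segment from $x_0$ to $x$. For a round orbit this bound is $\lesssim N/(|c|+N)^2$, which contributes $O(U)$. Otherwise it is $\lesssim\sqrt N\,|c|^{-3/2}$, which contributes $O(\sqrt{UN})=O(\sqrt{U\Delta})$.

\emph{Step 2: a linear equation for $\ell_i$.} For $c\ne0$ the map $\Theta(x_0,\cdot)$ is odd. Its derivative is symmetric, with eigenvalues between $x_0^2(x_0^2+|y|^2)^{-3/2}$ and $(x_0^2+|y|^2)^{-1/2}$. Let $\cA_0(s)$ be the mean of this derivative over the segment from $-y(-s)$ to $y(s)$, and let $\cA_\pm(s)=(x_0^2+|y(\pm s)|^2)^{-1/2}I$. As $x_0$ is even,
\[
\Theta(x_0,y(\pm s))=\cA_\pm(w_\pm+\alpha c_-),\qquad
\sum_\pm\Theta(x_0,y(\pm s))=\cA_0(w_0+2\alpha c_-).
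\]
The eigenvalues of $|x_0|\cA_i$ lie between $(1+N^2/x_0^2)^{-3/2}$ and $1$. In particular $\|\cA_i\|\lesssim1/|c|$, and $|c|\cA_i\to I$ in $L^1$. Together with (\ref{eq:replace}) and (\ref{eq:w}) this shows that
\begin{equation}\label{eq:tau}
\tau_i=\sin s\;\cA_i\ell_i+p_i,\qquad \|p_i\|_1\le\Pi:=C\big(R+U+\sqrt{U\Delta}\big)+o(\Delta).
\end{equation}
The definition of $\cS$ gives $\Pi^2/M=o(\cS)$.

For a round orbit we have $\|\cA_i\|\lesssim1/(|c|+N)$. For any other orbit, redefine $\cA_i=0$ on the set $|c|<N^2$. Since $\tau_i$ is bounded, this adds only $O(N^2)=o(\Delta)$ to $\|p_i\|_1$. So in all cases (\ref{eq:tau}) holds with symmetric matrices satisfying
\[
0\le\cA_i\lesssim\frac I{|c|+N^2},\qquad \cA_i\gtrsim\frac I{|c|}\quad\text{where }|c|\ge N .
\]

\emph{Step 3: the estimates.} Let $J=\int_0^\pi\sin s\;\ell_i\cdot\cA_i\ell_i$. Then $J\gtrsim\log(1/N)\min|\ell_i|^2$. Integrating $(|\ell_i|^2)'=-2\eps\,\ell_i\cdot\tau_i$ gives
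\[
L_i^2\le\min|\ell_i|^2+2|\eps|(J+L_i\Pi).
\]
Hence $ML_i^2\lesssim J+L_i\Pi$. Since $\int_0^\pi\ell_i\cdot\tau_i\ge J-L_i\Pi$, Young's inequality yields (\ref{eq:T1}).

The upper bound on $\cA_i$ gives the second estimate in (\ref{eq:T2}), as well as $\|\tau_i\|_1\lesssim L_i\log(1/N)+\Pi$. In addition, $|\eps\int_0^s\tau_i|=|\ell_i(s)-\ell_i(0)|\le2L_i$. These two bounds prove the first estimate in (\ref{eq:T2}).
\end{proof}

\subsection{Expanding the energy}

\subsubsection*{The longitudinal part}

The function $u$ is obtained from $u'$ by discarding the Fourier modes $0,\pm1$ and integrating. This operation has norm $\frac12$ on $L^2$ and is bounded from $L^1$ to $L^\infty$. By (\ref{eq:ode}) and (\ref{eq:C0}),
\[
\|u\|_2\le\tfrac12\|f\|_2+C|\eps|\rho,\qquad U\lesssim\|f\|_2+|\eps|\rho .
\]
With (\ref{eq:negl}) we obtain
\begin{equation}\label{eq:E1}
\int(f^2-u^2)\ge C^{-1}U^2-o(\cS).
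\end{equation}

\subsubsection*{The tilt}

On $[0,\pi]$ we have $y(\pm s)=w_\pm+\alpha c_-$ and $\pm g(\pm s)=g_\pm+(1+\eps)\alpha\mathbf 1_{\{c<0\}}\sin s$. Therefore
\[
\int(|g|^2-|y|^2)=\sum_\pm\int_0^\pi(|g_\pm|^2-|w_\pm|^2)+Y,
\]
where
\[
Y=\frac\pi2(2\eps+\eps^2)|\alpha|^2+2\alpha\cdot\int_{\pi/2}^\pi\big[(1+\eps)g_0\sin s+c\,w_0\big].
\]
An integration by parts gives
\[
\int_{\pi/2}^\pi g_0\sin s=-\ell_0(\pi)-\int_{\pi/2}^\pi(c\,w_0+\eps c^2\tau_0).
\]
By (\ref{eq:w}) and (\ref{eq:T2}) it follows that
\[
Y=\pi\eps|\alpha|^2-2\alpha\cdot\ell_0(\pi)+O\big(\eps^2\Delta^2+|\eps|\Delta(L_0+\Pi)\big).
\]
The error is $o(\cS)$, because $|\eps|\le1/M$ and $(L_0+\Pi)^2/M=o(\cS)$. On the other hand, $\ell_0(s)=\ell_0(\pi)+\eps\int_s^\pi\tau_0$ and (\ref{eq:alpha}) give exactly
\[
\int_0^\pi\ell_0\cdot\tau_0=-\pi\alpha\cdot\ell_0(\pi)+\frac{\pi^2}2\eps|\alpha|^2 .
\]
Hence
\begin{equation}\label{eq:E2}
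Y=\frac2\pi\int_0^\pi\ell_0\cdot\tau_0+o(\cS).
\end{equation}

\subsubsection*{The two halves}

By (\ref{eq:riccati}) and (\ref{eq:k}),
\begin{align*}
\int_0^\pi(|g_\pm|^2-|w_\pm|^2)={}&\int_0^\pi|g_\pm-kw_\pm|^2+2\eps\int_0^\pi w_\pm\cdot(c\tau_\pm-\sigma w_\pm)\\
&+\eps^2\int_0^\pi\big(2k_1\sin s\;w_\pm\cdot\tau_\pm-k_1^2|w_\pm|^2\big).
\end{align*}
The first integrals on the right add up to at least $\frac12R^2-\eps^2N^2$.

For the last term, (\ref{eq:w}) gives $k_1w_\pm\sin s=\frac\pi2\ell_\pm+O((L_\pm+R)\sqrt{|c|})$, and (\ref{eq:C0}) gives $\int_0^\pi\sqrt{|c|}\,|\tau_\pm|\lesssim\rho$. So this term equals
\[
\pi\eps^2\int_0^\pi\ell_\pm\cdot\tau_\pm+O\big(\eps^2\rho\,(L_\pm+R+\rho)\big)=\pi\eps^2\int_0^\pi\ell_\pm\cdot\tau_\pm+o(\cS).
\]

For the middle term, observe that
\[
c\tilde t-\sigma\tilde y=ct-\sigma y=-\sigma(r-|c|)\,t .
\]
Since $r-|c|\to0$ uniformly and $|c||t|\lesssim\rho$, replacing the remaining factor $\tilde y$ by $y$ costs $o(|\eps|\rho\Delta)=o(\cS)$. The two middle terms and the last term of (\ref{eq:identity}) therefore add up to $2\eps\int F+o(\cS)$, where
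\[
F(c,x,y):=\sigma\,(r-|c|)\Big(|c|\,j-\frac{|y|^2}r\Big),\qquad r=\sqrt{x^2+|y|^2},\quad j=1-\frac{\sigma x}r .
\]

\subsubsection*{The term linear in $\eps$}

We show that $\eps\int F=o(\cS)$. The function $F$ changes sign when $(c,x,y)$ does. The shift $s\mapsto s+\pi$ therefore gives
\[
\int F(c,c,z\sin s)=0 .
\]
On the set $|c|<4U$, both $F(c,x,y)$ and $F(c,c,z\sin s)$ are $O(\rho^2)$.

On the rest of $\Omega$, first move $x$ to $c$ and then move $y$ to $z\sin s$, along straight segments. This stays in the region $\sigma x\ge|c|/2$, $|y|\le2N$. There the last bracket in $F$ is $O(|y|^2/r)$, its $x$-derivative is $O(|y|^2/r^2)$, and its $y$-gradient is $O(|y|/r)$. Moreover $|r-|c||\lesssim r$ on the first segment and $|r-|c||\le|y|$ on the second. Along both segments the derivative of $F$ is thus
\[
O(|y|^2/r)=O\big(N^2/(N+|c|)\big).
\]
The segments have lengths at most $|\eps||c|+U$ and $\Delta$. Hence
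\[
\Big|\int F\Big|\lesssim U\rho^2+|\eps|N^2+(U+\Delta)N^2\log\frac1N .
\]
By (\ref{eq:negl}), $\eps\int F=o(\cS)$.

\subsection{Putting the estimates together}

Insert (\ref{eq:E1}), (\ref{eq:E2}) and the last two computations into (\ref{eq:identity}):
\[
Q(X)\ge C^{-1}U^2+\frac12R^2+\frac2\pi\int_0^\pi\ell_0\cdot\tau_0+\pi\eps^2\sum_\pm\int_0^\pi\ell_\pm\cdot\tau_\pm-o(\cS).
\]
By (\ref{eq:T1}), this gives $Q(X)\ge C^{-1}\cP-o(\cS)$.

Next we bound $\cD$ by $\cP$. From (\ref{eq:alpha}) and (\ref{eq:T2}),
\[
|\alpha|\lesssim ML_0+\Pi,\qquad \|\ell_+-\ell_+(0)\|_\infty\lesssim|\eps|ML_++\Pi .
\]
By (\ref{eq:w}), $y(\pm s)=\ell_\pm\sin s+O(|\alpha|+R)$, and $\ell_-=\ell_0-\ell_+$. Comparing $y$ with $\ell_+(0)\sin s$ and with $0$, we find
\[
\Delta\lesssim ML_0+|\eps|ML_++\Pi,\qquad N\lesssim ML_0+L_++L_-+\Pi .
\]
Since $\eps^2M\le1/M$, these bounds imply $\cD\lesssim\cP+\Pi^2/M=\cP+o(\cS)$. Hence $\cS\lesssim\cP$, and
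\[
Q(X)\gtrsim\cS\ge U^2+\frac{\Delta^2}M+\eps^2MN^2 .
\]

It remains to pass to the distance $d$. Let $h=U+\Delta+|\eps|N$ and $E=(c,z\sin s)$. Then $|X-(1+\eps\sigma)E|\lesssim h$, and the field $(1+\eps\sigma)E$ has the same direction as $E$. If $h=0$, then $d(X)=0$ and we are done. Otherwise (\ref{eq:dist}) gives
\[
d(X)\lesssim\int\min\Big(1,\frac h{|c|}\Big)\lesssim h\log\frac1h,
\qquad\text{so}\qquad
\omega(d(X))\lesssim\frac{h^2}{\log(1/h)} .
\]
One of the three summands of $h$ is at least $h/3$. If it is $U$ or $|\eps|N$, then $Q(X)\gtrsim h^2$. If it is $\Delta$, then $M\le\log(1/N)\le\log(3/h)$, and so $Q(X)\gtrsim h^2/\log(1/h)$. In every case $Q(X)\gtrsim\omega(d(X))$, which proves Lemma \ref{lem:C}. \qed

\end{document}
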